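\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\erm}{\mathrm{erm}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\sd}{\mathrm{sd}}

\title{A law of the iterated logarithm for learning,\\ and when it vanishes}
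\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of requiring a learning guarantee to hold at all sample
sizes simultaneously, with probability $1-\alpha$. For realizable
classification with VC dimension $d$ and Littlestone dimension $L$, the optimal
error has order $(d+\log(1/\alpha)+\log\min\{L,\log n\})/n$. Thus the
fixed-sample rate survives if and only if the class is online learnable. For
every other VC class, the optimal error is exactly $(1+o(1))\log\log n/n$. In
agnostic learning the iterated logarithm disappears: for any class of bounded
losses, the usual Rademacher bound on the excess risk of empirical risk
minimization holds for all $n$ at once, up to a universal constant.
\end{abstract}

\section{Introduction}

Suppose a learner receives examples $(X_1,Y_1),(X_2,Y_2),\ldots$, drawn
independently from an unknown distribution $P$ on $\cX\times\{0,1\}$, and
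reports a classifier $\hat h_n$ after the $n$th. Write $\er(h)=P(h(X)\ne Y)$,
and call $P$ \emph{realizable} for a class $\cH\subset\{0,1\}^{\cX}$ if
$Y=h^\star(X)$ for some $h^\star\in\cH$. For a curve $t:\N\to\R_+$, we call
$\{\hat h_n\}$ an \emph{$(\alpha,t(\cdot))$-learner} if every realizable $P$
satisfies
\begin{equation}\label{eq:learner}
  \P\big(\er(\hat h_n)\le t(n)\text{ for all }n\in\N\big)\ge 1-\alpha .
\end{equation}
We characterize the curves for which such a learner exists, and we find the
optimal time-uniform excess risk when $P$ is arbitrary.

A guarantee of this kind remains valid however one decides when to stop
collecting data. This is the purpose of confidence
sequences~\citep{DarlingRo67,HowardRaMcSe21}, and in estimation it has a known
cost. \citet{Farrell64} showed that an iterated logarithm is unavoidable in
one-parameter exponential families. \citet{DuchiHa24} extended this conclusion
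to regular parametric and semiparametric problems, including coordinates of
risk minimizers, by forcing an estimator to recover the digits of a point in a
Cantor set one after another. \citet{KirichenkoGr21} ask more broadly when
time-robust and ordinary minimax rates agree, and how far apart they are
otherwise.

These lower bounds do not address distribution-free learning, where the goal is
prediction and there may be no smooth parameter. The optimal fixed-sample error
has order $(d+\log(1/\alpha))/n$ for a class of VC dimension
$d$~\citep{EhrenfeuchtHaKeVa89,Hanneke16}, and the optimal agnostic excess risk
is the square root of this quantity. A union bound over doubling epochs makes
both time-uniform at the cost of adding $\log\log n$ to the numerator. The
time-uniform generalization bounds of \citet{ManoleRa23} and
\citet{ChuggWaRa23} also pay at least this much, as any bound on the difference
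between empirical and population risk must. We know of no earlier result that
determines when the risk of the learner itself has to pay it.

The answer depends on the Littlestone dimension $L$ of $\cH$, the optimal
mistake bound against an adversary~\citep{Littlestone88}. The optimal curve
in~\eqref{eq:learner} has order
\begin{equation}\label{eq:rate}
  r(n):=\frac{d+\log(1/\alpha)+\log\min\{L,\log_2(2n)\}}{n}
\end{equation}
(Theorem~\ref{thm:curves} and Corollary~\ref{cor:rate}). A class is therefore
time-uniformly learnable at rate $1/n$ exactly when it is online learnable, an
equivalence that parallels the one between private and online
learning~\citep{AlonBuLiMaMo22}. When $d<\infty=L$, the optimal curve is
asymptotic to $\log\log n/n$, with constant one for every such class
(Theorem~\ref{thm:lil}). Noise changes the answer in two opposite directions.
Under random label noise, the rate $1/n$ is attainable only for finite classes
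(Proposition~\ref{prop:noise}). In the agnostic setting, empirical risk
minimization attains its fixed-sample guarantee at all times for \emph{every}
class of bounded losses (Theorem~\ref{thm:agnostic}).

Each argument counts the scales of accuracy at which a single distribution can
be difficult. A mistake tree, which takes the place of the Cantor set of
\citet{DuchiHa24}, supplies one such scale per level. An online learner shows
that there can be no others. In the agnostic case, difficult scales produce
well-separated losses, so the complexity of the class already pays for the
union bound over them.

\paragraph{Notation}
Learners may randomize and may output classifiers outside $\cH$; we do not
consider computation. To avoid questions of measurability, all function classes
are countable, their members are measurable, and $|\cH|\ge2$. We also use $P$
for the marginal law of $X$. For a binary string $v$, we write
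$v_{i:j}=(v_i,\ldots,v_j)$, which is empty if $j<i$. Logarithms are natural
unless a base is shown.

\section{Reduction from learning to mistake trees}

We state the results for realizable learning and then prove the inequality
behind their lower bounds.

\subsection{The attainable error curves}

\begin{definition}[Mistake tree]
A \emph{mistake tree} of depth $\ell$ assigns a point $x_b\in\cX$ to each
binary string $b$ of length less than $\ell$, in such a way that for every
$v\in\{0,1\}^\ell$ some $h\in\cH$ satisfies $h(x_{v_{1:j-1}})=v_j$ for all
$j\le\ell$. The \emph{Littlestone dimension} $L\in\N\cup\{\infty\}$ is the
supremum of the depths of such trees.
\end{definition}

A learner can always meet the fixed-sample bound at one chosen sample size. A
characterization must therefore describe how \emph{often} $t$ may be small.

\begin{definition}[Admissible curve]
For $c>0$, the curve $t$ is \emph{$c$-admissible} if, for every integer
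$1\le i\le L$, fewer than $i$ integers $k\ge0$ satisfy
\begin{equation}\label{eq:tight}
  t(2^k)<c\,\min\Big\{1,\frac{d+\log(i/\alpha)}{2^k}\Big\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:curves}
There is a universal constant $C$ for which the following hold whenever
$d<\infty$ and $0<\alpha\le1/100$.
\begin{enumerate}
\item[(a)] If $L\ge2$ and an $(\alpha,t(\cdot))$-learner exists, then $t$ is
$\frac1{100}$-admissible.
\item[(b)] If $t$ is $C$-admissible, then an
$(\alpha,t^\flat(\cdot))$-learner exists for
$t^\flat(n)=t(2^{\lfloor\log_2n\rfloor})$.
\end{enumerate}
\end{theorem}

Spreading the failure probability over all epochs gives the
rate~\eqref{eq:rate}.

\begin{corollary}\label{cor:rate}
Let $d<\infty$ and $0<\alpha\le1/100$. There is an
$(\alpha,2Cr(\cdot))$-learner. If $L\ge2$, then for any
$(\alpha,t(\cdot))$-learner and any $K\in\N$, some $n\in[2^K,4^K]$ satisfies
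$t(n)\ge\frac1{200}\min\{1,r(n)\}$.
\end{corollary}

\begin{proof}
For $t=c\,r$ with $c=C$, inequality~\eqref{eq:tight} forces
$\min\{L,k+1\}<i$, and hence $k<i-1$. Thus $Cr$ is $C$-admissible, and
$(Cr)^\flat\le2Cr$. For the converse, take $i=\min\{L,K+1\}$. By
Theorem~\ref{thm:curves}(a), inequality~\eqref{eq:tight} with $c=1/100$ fails
for some $k\in\{K,\ldots,2K\}$. For $n=2^k$ we have $\min\{L,k+1\}\le2i$, so
$d+\log(i/\alpha)\ge nr(n)-\log2\ge nr(n)/2$.
\end{proof}

When $L$ is infinite we can identify the leading constant. It depends on
neither the VC dimension nor the confidence level.

\begin{theorem}\label{thm:lil}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(a)] If $L=\infty$, then every $(\alpha,t(\cdot))$-learner satisfies
$\limsup_{n\to\infty}nt(n)/\log\log n\ge1$.
\item[(b)] If $d<\infty$, then there is an $(\alpha,t(\cdot))$-learner with
$t(n)=(1+o(1))\log\log n/n$.
\end{enumerate}
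\end{theorem}

Since $d\le L$, these results give a gap: time-uniform learnability at rate
$O(1/n)$, time-uniform learnability at rate $o(\log\log n/n)$, and $L<\infty$
are equivalent.

\begin{example}[Halfspaces]
Halfspaces in $\R^p$ with rational coefficients have $d=p+1$ and $L=\infty$.
Their optimal time-uniform error is asymptotic to $\log\log n/n$ in every
fixed dimension $p$.
\end{example}

\begin{example}[Discrete thresholds]
Thresholds on $\{1,\ldots,N\}$, $N\ge3$, have $d=1$ and
$L=\lfloor\log_2(N+1)\rfloor$. Time-uniformity adds order
$\log\log\min\{n,N\}$ to the numerator of the fixed-sample rate.
\end{example}

\begin{example}[Sparse sets]
Indicators of subsets of $\N$ with at most $d$ elements have $L=d$. This class
is infinite, yet time-uniformity costs only a constant factor.
\end{example}

\subsection{Hardness of predicting along a tree}

We place decreasing masses along a random branch of a mistake tree, as
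\citet{BousquetHaMoHaYe21} do in their lower bounds on expected error. As in
\citet{DuchiHa24}, we then add up the chances of a first failure at each level.

\begin{proposition}\label{prop:tree}
Let $1\le\ell\le L-1$ be finite and let $n_1\le\cdots\le n_\ell$. Choose
$p_j>t(n_j)$, set $T_j=p_j+\cdots+p_\ell$, and assume $T_1<1$. If an
$(\alpha,t(\cdot))$-learner exists, then
\[
  \sum_{j=1}^{\ell}(1-T_j)^{n_j}\le\frac{2\alpha}{1-\alpha}.
\]
\end{proposition}

\begin{proof}
Fix a mistake tree of depth $\ell+1$. Draw independent fair bits
$V_0,\ldots,V_\ell$, and let $z_j=x_{V_{0:j-1}}$ be the point at level $j$ of
the corresponding branch. Independently, draw i.i.d.\ levels $J_1,J_2,\ldots$
with $\P(J_s=j)=p_j$, where $p_0=1-T_1$, and give the learner the examples
$(z_{J_s},V_{J_s})$. Conditionally on $V$, these are i.i.d.\ from a realizable
distribution under which $z_j$ has mass at least $p_j$. For $1\le j\le\ell$,
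define
\[
  G_j=\{\hat h_{n_i}(z_i)=V_i\text{ for all }1\le i<j\},
  \qquad
  E_j=G_j\cap\{\hat h_{n_j}(z_j)\ne V_j\}.
\]
The events $E_j$ are disjoint, and $\er(\hat h_{n_j})\ge p_j>t(n_j)$ on $E_j$.
Hence $\sum_j\P(E_j)\le\alpha$.

Let $D_j=\{J_s<j\text{ for all }s\le n_j\}$, so that
$\P(D_j)=(1-T_j)^{n_j}$. Given $V$ and $D_j$, the first $n_j$ examples are
i.i.d.\ from a second realizable distribution, under which $z_i$ has mass at
least $p_i/(1-T_j)\ge p_i$ for each $i<j$. The guarantee~\eqref{eq:learner}
applies to this distribution as well, and so $\P(G_j\mid D_j)\ge1-\alpha$.

On $D_j$, the event $G_j$ and the prediction $\hat h_{n_j}(z_j)$ depend only on
$V_{0:j-1}$, the levels, and the learner's own randomness. The bit $V_j$ is
independent of all of these. Therefore
\[
  \P(E_j)\ge\P(D_j)\cdot\tfrac12\,\P(G_j\mid D_j)
  \ge\frac{1-\alpha}{2}\,(1-T_j)^{n_j},
\]
and summing over $j$ gives the result.
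\end{proof}

\section{Applying the lower bound}

To use Proposition~\ref{prop:tree}, we select geometrically spaced times at
which $t$ is small and give each level a mass just above $t(n_j)$. We will need
that $1-T\ge e^{-T-T^2}\ge e^{-2T}$ for $0\le T\le1/2$.

\subsection{Realizable classification}

\begin{proof}[Proof of Theorem~\ref{thm:curves}(a)]
Let $c=1/100$, and suppose that for some $i\le L$ there are $i$ integers $k$
satisfying~\eqref{eq:tight}. Put $y=\log(i/\alpha)>4.6$.

Suppose first that $d\ge y$, so $d\ge5$. Then some $n$ has
$t(n)<\epsilon:=c\min\{1,2d/n\}$. \citet[Theorem~1]{EhrenfeuchtHaKeVa89} show
that attaining error $\epsilon\le1/8$ with probability $99/100$ requires
$n\ge(d-1)/(32\epsilon)$ examples. Here this gives
$n\ge(d-1)n/(64cd)\ge\frac54n$, a contradiction.

Now suppose that $d<y$. Each of the $i$ integers satisfies
$t(2^k)<c\min\{1,2y/2^k\}$. At most $s:=2+\log_2y$ of them have $2^k<2y$, and
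we discard all but the largest of those. We then discard more integers, if
necessary, so that at most $L-1$ remain. Because $L-1\ge i/2$, we are left with
$\ell\ge i/s$ integers $k_1<\cdots<k_\ell$.

Take $n_j=2^{k_j}$ and $p_j=c\min\{1,2y/n_j\}$. If $n_j\ge2y$, then
$T_j\le4cy/n_j\le2c$. For the one possible index with $n_j<2y$, we have
$T_j\le3c$. In both cases $n_jT_j\le6cy$, so Proposition~\ref{prop:tree} gives
$(i/s)e^{-12cy}\le3\alpha$. Equivalently, $e^{0.88y}\le3(2+\log_2y)$, which is
false for $y>4.6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}(a)]
Suppose that $t(n)<c\log\log n/n$ for all large $n$, where $0<c<1$. Choose an
integer $\beta\ge3$ with $c':=c\beta/(\beta-1)<1$. We apply
Proposition~\ref{prop:tree} with $n_j=\beta^j$ and $p_j=c\log\log n_j/n_j$ for
$j_0\le j\le j_1$, where $j_0$ is large and fixed. Uniformly in $j_1$,
\[
  n_jT_j\le c\sum_{i\ge0}\beta^{-i}\big(\log j+i+\log\log\beta\big)
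  =c'\log j+O(1).
\]
In particular $n_jT_j^2$ is bounded, and $(1-T_j)^{n_j}$ is at least a positive
constant times $j^{-c'}$. The sum in Proposition~\ref{prop:tree} thus diverges
as $j_1\to\infty$, a contradiction.
\end{proof}

\subsection{Label noise}

Now let each label $h^\star(X)$ be flipped independently with probability
$\eta\in(0,1/2)$. In~\eqref{eq:learner} we replace the error by
$P(\hat h_n(X)\ne h^\star(X))$, which is proportional to the excess risk. A
single example can no longer refute a hypothesis, so false alarms accumulate
along one branch and a full tree is unnecessary. The argument is in the spirit
of \citet{Farrell64}.

\begin{proposition}\label{prop:noise}
Let $0<\alpha\le1/2$ and $0<\eta<1/2$. If $\cH$ is finite, then empirical risk
minimization attains $t(n)=\log(|\cH|/\alpha)/(c_\eta n)$, where
$c_\eta=1-2\sqrt{\eta(1-\eta)}$. If $\cH$ is infinite, then every
$(\alpha,t(\cdot))$-learner has $\limsup_n nt(n)/\log\log n>0$.
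\end{proposition}

\begin{proof}
Fix $h\in\cH$ and put $p=P(h(X)\ne h^\star(X))$. Let $S_n$ be the number of
mistakes of $h$ on the first $n$ examples minus that of $h^\star$. Then
$(\eta/(1-\eta))^{S_n/2}(1-c_\eta p)^{-n}$ is a nonnegative martingale with
mean one. By Ville's inequality, it stays below $|\cH|/\alpha$ except with
probability $\alpha/|\cH|$. On this event, $S_n\le0$ implies
$nc_\eta p\le\log(|\cH|/\alpha)$. A union bound over $h$ proves the first
claim.

Now let $\cH_{-1}=\cH$ be infinite. For $j=0,\ldots,\ell$, pick a point $z_j$
that splits $\cH_{j-1}$ into two nonempty parts. Let $\cH_j$ be an infinite
part, and take $h_j$ from the other one. Finally take $h^\circ\in\cH_\ell$.
Then $h_j$ agrees with $h^\circ$ on $z_0,\ldots,z_{j-1}$ and disagrees with it
at $z_j$.

Let $\kappa=(1-2\eta)\log\frac{1-\eta}{\eta}$ and $c=1/(6\kappa)$, and suppose
that $t(n)<c\log\log n/n$ for all large $n$. For $1\le j\le\ell$, set
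$n_j=2^{j_0+j}$ and give $z_j$ mass $p_j=c\log\log n_j/n_j$. Put the remaining
mass on $z_0$. For large $j_0$ the tail sums satisfy $T_j\le3p_j<1$. Write
$\P_j$ and $\P_\circ$ for probabilities when the target is $h_j$ and $h^\circ$,
respectively.

Let $E_j$ be the event that $j$ is the first index $i\ge1$ with
$\hat h_{n_i}(z_i)\ne h^\circ(z_i)$. These events are disjoint failures under
$\P_\circ$, so $\sum_j\P_\circ(E_j)\le\alpha$. Under $\P_j$, success implies
$E_j$, so $\P_j(E_j)\ge1/2$. The KL-divergence from $\P_j$ to $\P_\circ$ on the
first $n_j$ examples is at most $n_jT_j\kappa\le\frac12\log\log n_j$. By data
processing it is at least $\frac12\log(1/\P_\circ(E_j))-\log2$. Hence
$\P_\circ(E_j)\ge1/(4\log n_j)$, and letting $\ell\to\infty$ gives a
contradiction.
\end{proof}

\section{Attaining the lower bound}

We return to the realizable setting, where two different learners match the two
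lower bounds.

\subsection{Up to constant factors}

We combine an optimal batch learner with an online learner. Testing an online
learner's hypothesis on fresh examples is a classical way to obtain a PAC
guarantee~\citep{Angluin88}, but used alone it gives error of order at least
$L/n$ in the bound. We use it only to limit the number of epochs in which the
batch learner is called.

\citet{Hanneke16} gives a learner and a universal constant $C_0\ge1$ such that,
for every realizable $P$, every $m$, and every $\delta\in(0,1)$, the output on
$m$ examples has error at most $C_0(d+\log(1/\delta))/m$ with probability at
least $1-\delta$.

For a nonempty $\cG\subset\cH$, the standard optimal algorithm of
\citet{Littlestone88} predicts at $x$ a label $y$ that maximizes the
Littlestone dimension of $\{h\in\cG:h(x)=y\}$, where the empty class has
dimension $-1$. Call this classifier $g_{\cG}$. If $L<\infty$ and $g_{\cG}$
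errs on $(x,y)$, then restricting $\cG$ to $\{h:h(x)=y\}$ lowers its dimension.
Otherwise both restrictions would have the dimension of $\cG$, and joining
their trees at $x$ would give a deeper one.

\begin{proof}[Proof of Theorem~\ref{thm:curves}(b)]
Start with $\cG=\cH$. For $k\ge2$, split the examples numbered
$2^{k-1}+1,\ldots,2^k$ into two halves of size $m_k=2^{k-2}$. At time $2^k$,
proceed as follows, and keep the output until time $2^{k+1}$.
\begin{enumerate}
\item If $g_{\cG}$ makes no mistake on the first half, output $g_{\cG}$.
\item Otherwise call epoch $k$ \emph{active}. Restrict $\cG$ using the first
misclassified example, and output the result of Hanneke's learner on the second
half.
\end{enumerate}
If $L=\infty$, we declare every epoch active and use only Hanneke's learner.
Since $h^\star$ always remains in $\cG$, at most $L$ epochs are active.

Take $C=12C_0$ and write $\epsilon_k=t(2^k)$. Only epochs with $\epsilon_k<1$
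can fail, and we consider only these. Admissibility with $i=1$ shows that they
have $k\ge2$. Define $b_k=\exp(d-m_k\epsilon_k/C_0)$. Take any finite set of at
most $L$ such epochs and order it by increasing $2^k\epsilon_k$. By
admissibility, its $i$th member has $2^k\epsilon_k\ge C(d+\log(i/\alpha))$, and
therefore $b_k\le(\alpha/i)^3$. It follows that $b_k\le1/2$ for each $k$, and
that on every sample path
\begin{equation}\label{eq:active}
  \sum_k b_k\,1\{k\text{ is active}\}\le\sum_{i\ge1}(\alpha/i)^3\le2\alpha^3 .
\end{equation}

The second half of an epoch is independent of whether the epoch is active. So
the probability that epoch $k$ is active and its output has error above
$\epsilon_k$ is at most $b_k\P(k\text{ is active})$.

For the other case, condition on the first $2^{k-1}$ examples and suppose that
$\er(g_{\cG})>\epsilon_k$. The epoch is then inactive with probability at most
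$e^{-m_k\epsilon_k}\le b_k$, and active with probability at least $1/2$. Thus
the probability that it is inactive and fails is at most
$2b_k\P(k\text{ is active})$. Summing both bounds over $k$ and
using~\eqref{eq:active}, the total failure probability is at most
$6\alpha^3\le\alpha$.
\end{proof}

\subsection{The exact constant}

For Theorem~\ref{thm:lil}(b) we need a fixed-sample bound in which
$\log(1/\delta)/n$ has coefficient close to one. The usual bound for consistent
hypotheses has an additional term $d\log n/n$, which is too large, while
majority votes over subsamples lose a constant factor.

We use small auxiliary samples to confine the errors to a region of small mass,
and we spend nearly all the data inside that region. Majorities of consistent
hypotheses come from \citet{Simon15}; see also \citet{Hanneke16} and
\citet{AdenAliHoLaZh24}. Training one voter on the mistakes of another goes
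back to \citet{Schapire90}. The following lemma, which we prove in
Section~\ref{sec:proofs}, drives the analysis.

\begin{lemma}\label{lem:empty}
Let $\cC$ be a countable class of sets that picks out at most $(1+N)^v$ subsets
from any $N$ points. Let $\Pi$ be a Poisson process whose intensity $\mu$ has
total mass at most $b$, and let
$W=\sup\{\mu(A):A\in\cC,\ A\cap\Pi=\emptyset\}$, with $\sup\emptyset=0$. For
each $\lambda\in(0,1)$ there is a constant $C_{v,\lambda}$ such that
$\E e^{\lambda W}\le C_{v,\lambda}(1+b)^v$.
\end{lemma}

\begin{proposition}\label{prop:sharp}
Let $d<\infty$ and $0<\epsilon\le1/2$. For all real $m\ge m_0(d,\epsilon)$,
there is a learner that uses at most $(1+7\epsilon)m$ examples and satisfies,
for every realizable $P$,
\[
  \P\Big(\er(\hat h)>(1+3\epsilon)\frac{\log\log m}{m}\Big)
  \le(\log m)^{-1-\epsilon}.
\]
\end{proposition}

\begin{proof}
In this proof, $C$ denotes constants depending only on $d$ and $\epsilon$.
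Using independent Poisson sample sizes, form a main sample $\Pi$ of mean size
$m$ and auxiliary samples $S_1,\ldots,S_6$ of mean size $\epsilon m$ each. They
are independent Poisson processes with intensities $mP$ and $\epsilon mP$.
Their total size exceeds $(1+7\epsilon)m$ with probability at most $e^{-m/C}$.
In that case the learner outputs an arbitrary classifier, so it suffices to
analyze the untruncated procedure.

Write $\erm(S)$ for the first member of $\cH$ that is consistent with $S$, and
let $\Err(h)=\{x:h(x)\ne h^\star(x)\}$. By Sauer's lemma, the class
$\cC_1=\{\Err(h):h\in\cH\}$ satisfies the hypothesis of Lemma~\ref{lem:empty}
with $v=d$.

\textbf{A rough learner.}
Fix a finite set $M$ of correctly labeled points, and let
\[
  g=\maj\big(\erm(S_1\cup M),\erm(S_2\cup M),\erm(S_3\cup M)\big).
\]
This classifier is correct on $M$. We claim that
\begin{equation}\label{eq:rough}
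  \P\big(m\,\er(g)>b\big)\le C(\log m)^{-2}
  \quad\text{for}\quad b=3(2d+4)\epsilon^{-1}\log\log m .
\end{equation}
Let $B_1,B_2,B_3$ be the error sets of the three voters. By
Lemma~\ref{lem:empty} with $\lambda=1/2$ and Markov's inequality,
$\epsilon mP(B_1)\le(2d+2)\log m$ except with probability $C/m$. Condition on
$S_1$ and suppose this holds. The points of $S_2$ in $B_1$ form a Poisson
process of total intensity at most $(2d+2)\log m$, and $B_2$ contains none of
them. A second application of the lemma gives
$\epsilon mP(B_1\cap B_2)\le(2d+4)\log\log m$, except with probability
$C(\log m)^{-2}$. The same holds for the other two pairs. Since $g$ errs only
where two voters err, this proves~\eqref{eq:rough}.

\textbf{The final learner.}
Let $g_0$ be the rough learner built from $S_1,S_2,S_3$ with $M=\emptyset$. Let
$g_1$ be the rough learner built from $S_4,S_5,S_6$, with $M$ equal to the set
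of examples in $\Pi$ that $g_0$ misclassifies. Let $g_2=\erm(\Pi)$, and output
$\hat h=\maj(g_0,g_1,g_2)$. With $A_i=\Err(g_i)$,
\begin{equation}\label{eq:split}
  \Err(\hat h)=\big(A_0\cap(A_1\cup A_2)\big)\ \cup\
  \big((A_1\setminus A_0)\cap A_2\big).
\end{equation}
Neither set on the right contains a point of $\Pi$, because $g_2$ is correct on
$\Pi$ and $g_1$ is correct on $\Pi\cap A_0$.

The set $A_1\cup A_2$ belongs to the class $\cC_4$ of sets
$\Err(\maj(h_1,h_2,h_3))\cup\Err(h_4)$ with $h_i\in\cH$, for which we may take
$v=4d$. Let $W_0$ be the variable in Lemma~\ref{lem:empty} for the class
$\cC_4$ and the restriction of $\Pi$ to $A_0$. Let $W_1$ be the corresponding
variable for $\cC_1$ and the restriction of $\Pi$ to $A_1\setminus A_0$. In
both definitions the intensity is $mP$ restricted to the same set.
Then~\eqref{eq:split} gives $m\,\er(\hat h)\le W_0+W_1$.

Let $G=\{mP(A_0)\le b,\ mP(A_1)\le b\}$. The set $M$ is independent of
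$S_4,S_5,S_6$, so~\eqref{eq:rough} applies to both $g_0$ and $g_1$, and
$\P(G^c)\le C(\log m)^{-2}$. Put $\lambda=(1+2\epsilon)/(1+3\epsilon)$.

Condition on $S_1,\ldots,S_6$ and on the restriction of $\Pi$ to $A_0$. This
determines $A_0$, $A_1$, $W_0$ and $G$, while $\Pi$ outside $A_0$ is still a
Poisson process with intensity $mP$. On $G$, Lemma~\ref{lem:empty} therefore
bounds the conditional mean of $e^{\lambda W_1}$ by $C(1+b)^d$. Given only
$S_1,S_2,S_3$, it bounds the conditional mean of $e^{\lambda W_0}$ by
$C(1+b)^{4d}$ whenever $mP(A_0)\le b$. Consequently
$\E[e^{\lambda(W_0+W_1)}1_G]\le C(1+b)^{5d}$. By Markov's inequality, the
probability in the proposition is at most
\[
  C(1+b)^{5d}(\log m)^{-1-2\epsilon}+C(\log m)^{-2}+e^{-m/C}.
\]
Since $b=O(\log\log m)$, this is at most $(\log m)^{-1-\epsilon}$ for large
$m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}(b)]
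Fix $\epsilon\le1/2$ and let $m_k=(1+\epsilon)^k$. For
$(1+7\epsilon)m_k\le n<(1+7\epsilon)m_{k+1}$, output the classifier of
Proposition~\ref{prop:sharp} for $m=m_k$, computed from the beginning of the
sample. The failure probabilities $(k\log(1+\epsilon))^{-1-\epsilon}$ are
summable. Hence, with probability tending to one as $N\to\infty$, uniformly in
$P$,
\[
  \er(\hat h_n)\le(1+\epsilon)(1+3\epsilon)(1+7\epsilon)\frac{\log\log n}{n}
  \quad\text{for all }n\ge N .
\]
Choose $N_1<N_2<\cdots$ so that the scheme with $\epsilon=1/(j+1)$ fails at or
after time $N_j$ with probability at most $\alpha2^{-j}$. Use this scheme for
$N_j\le n<N_{j+1}$, and set $t(n)=1$ for $n<N_1$.
\end{proof}

\section{Agnostic learning}

We now drop realizability and allow arbitrary losses. Let $Z_1,Z_2,\ldots$ be
i.i.d.\ from any distribution $P$, with empirical distributions $P_n$, and let
$\cF$ be a class of functions with values in $[0,1]$. Define the population and
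empirical excess risks and the complexity of the class by
\[
  \cE(f)=Pf-\inf_{g\in\cF}Pg,\qquad
  \cE_n(f)=P_nf-\inf_{g\in\cF}P_ng,\qquad
  R_n=\E\sup_{f,g\in\cF}(P-P_n)(f-g).
\]
Symmetrization bounds $R_n$ by four times the Rademacher complexity of $\cF$.
For a \emph{fixed} $n$, the bounded differences inequality shows that an
empirical risk minimizer has excess risk at most
$R_n+\sqrt{2\log(1/\alpha)/n}$ with probability $1-\alpha$. That argument
controls $\sup_{f,g}(P-P_n)(f-g)$, which is subject to the law of the iterated
logarithm. Its conclusion is nevertheless time-uniform.

\begin{theorem}\label{thm:agnostic}
There is a universal constant $C$ such that for every $\cF$, every $P$, and
every $0<\alpha\le1/2$, with probability at least $1-\alpha$,
\[
  \cE(f)\le\max\bigg\{4\cE_n(f),\ C\Big(R_n+\sqrt{\frac{\log(1/\alpha)}{n}}\Big)\bigg\}
  \quad\text{for all }n\in\N\text{ and all }f\in\cF .
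\]
\end{theorem}

For the zero-one loss, $R_n$ is at most a constant times
$\sqrt{d/n}$~\citep[Chapter~5]{Wainwright19}, which gives the following.

\begin{corollary}
For any class of VC dimension $d$ and any $P$, with probability at least
$1-\alpha$, every empirical risk minimizer has excess risk
$O(1)\sqrt{(d+\log(1/\alpha))/n}$ for all $n$ simultaneously.
\end{corollary}

This matches the fixed-sample lower bound~\citep[Chapter~5]{AnthonyBa99}, so
the Littlestone dimension plays no role in the agnostic minimax rate.

The proof compares each suboptimal $f$ with a nearby function of smaller risk.
\citet[Section~4]{Koltchinskii06} uses this comparison to treat risks with
several minimizers. Distribution-dependent rates of $o(n^{-1/2})$ appear there
and in \citet{HannekeXu25}. Our addition is to bound the number of scales at
which the comparison has large variance, and to charge them to $R_n$. We need
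two lemmas, both proved in Section~\ref{sec:proofs}. Write $\sd$ for standard
deviation under $P$.

\begin{lemma}\label{lem:maximal}
Let $\cG$ be a class of functions with $|g|\le2$, $Pg=0$ and
$Pg^2\le\sigma^2$, and let $W_n=\sup_{g\in\cG}P_ng$. For all $m\in\N$ and
$u>0$,
\[
  \P\Big(\sup_{n\ge m}W_n>\E W_m+u\Big)
  \le\exp\Big(-\frac{mu^2}{2\sigma^2+8\E W_m+4u/3}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:sudakov}
There is a universal constant $c_1>0$ with the following property. If
$f_1,\ldots,f_N\in\cF$ satisfy $\sd(f_i-f_{i'})>s$ for all $i\ne i'$, and
$ns^2\ge32\log N$, then $nR_n^2\ge c_1s^2\log N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:agnostic}]
Put $a=\log(1/\alpha)$ and $t(n)=C(R_n+\sqrt{a/n})$, where $C\ge16$ is chosen
below. For $j\ge0$, let $\epsilon_j=2^{-j}$ and define
\[
  \cF_j=\{f\in\cF:\cE(f)\le\epsilon_j\},\qquad
  \rho_j=\sup_{f\in\cF_j}\ \inf_{g\in\cF_{j+2}}\sd(f-g),\qquad
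  n_j=\inf\{n:t(n)<\epsilon_j\}.
\]
The sets $\cF_j$ are nonempty and decreasing, and $\rho_j\le1$. We ignore
indices with $n_j=\infty$. For all others, the definition of $n_j$ gives
\begin{equation}\label{eq:budget}
  R_{n_j}\le\epsilon_j/16
  \qquad\text{and}\qquad
  n_j\epsilon_j^2\ge C^2\big(n_jR_{n_j}^2+a\big).
\end{equation}

\textbf{Reduction to one event per scale.}
For $f\in\cF_j$, choose $\pi_jf\in\cF_{j+2}$ with
$\sd(f-\pi_jf)^2\le\rho_j^2+\epsilon_j$, and let
\[
  W_{j,n}=\sup_{f\in\cF_j}(P-P_n)(f-\pi_jf).
\]
Suppose the inequality in the theorem fails for some $n$ and $f$. Take $j$ with
$\epsilon_{j+1}<\cE(f)\le\epsilon_j$. Then $t(n)<\epsilon_j$, so $n\ge n_j$.
Moreover,
\[
  P(f-\pi_jf)\ge\cE(f)-\epsilon_{j+2}\ge\cE(f)/2
  \qquad\text{and}\qquad
  P_n(f-\pi_jf)\le\cE_n(f)<\cE(f)/4 ,
\]
so $W_{j,n}>\epsilon_j/8$. The failure probability is therefore at most
$\sum_jq_j$, where $q_j=\P(\sup_{n\ge n_j}W_{j,n}>\epsilon_j/8)$.

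Since $\E W_{j,n_j}\le R_{n_j}\le\epsilon_j/16$, Lemma~\ref{lem:maximal} with
$u=\epsilon_j/16$ and the second bound in~\eqref{eq:budget} give
\begin{equation}\label{eq:qj}
  q_j\le\exp\bigg(-\frac{n_j\epsilon_j^2}{256\,(2\rho_j^2+3\epsilon_j)}\bigg)
  \le\exp\bigg(-\frac{C^2}{1280}\cdot
  \frac{n_jR_{n_j}^2+a}{\max\{\rho_j^2,\epsilon_j\}}\bigg).
\end{equation}
We fix $C$ so that $C^2/1280\ge\max\{5,8/c_1\}$.

\textbf{Scales with small variance.}
If $\rho_j^2\le\epsilon_j$, then~\eqref{eq:qj} gives
$q_j\le\alpha^{5\cdot2^j}$. These terms sum to at most $2\alpha^5$.

\textbf{Scales with large variance.}
For $k\ge0$, let $I_k$ be the set of indices $j$ with $\rho_j^2>\epsilon_j$ and
$2^{-k-1}<\rho_j\le2^{-k}$. Put $s=2^{-k-1}$. For each $j\in I_k$, choose
$f_j\in\cF_j$ with $\sd(f_j-g)>s$ for all $g\in\cF_{j+2}$. If $j,j'\in I_k$ and
$j'\ge j+2$, then $f_{j'}\in\cF_{j+2}$, so $\sd(f_j-f_{j'})>s$.

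Now let $j$ be the $i$th smallest element of $I_k$. Taking every other index
among the first $i$ gives $N=\lceil i/2\rceil$ functions that are pairwise
separated by more than $s$. We have $N\le j+1\le2^j$ and $s\ge\rho_j/2$, so
by~\eqref{eq:budget},
\[
  n_js^2\ge n_j\epsilon_j/4\ge2^jC^2a/4\ge32\log N .
\]
Lemma~\ref{lem:sudakov} applies and yields
$n_jR_{n_j}^2\ge\frac{c_1}{4}\rho_j^2\log N$. Substituting this bound and
$\rho_j^{-2}\ge4^k$ in~\eqref{eq:qj}, we obtain
$q_j\le\lceil i/2\rceil^{-2}\alpha^{5\cdot4^k}$. The sum of these terms over
$i\ge1$ and $k\ge0$ is at most $\frac{\pi^2}{3}\cdot2\alpha^5$.

The two cases together give $\sum_jq_j\le9\alpha^5\le\alpha$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:empty}, \ref{lem:maximal}
and~\ref{lem:sudakov}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:empty}]
We use a ghost sample larger than the original one, as in
\citet{ShaweTaylorAnBi93}. Choose an integer $K\ge1$ with
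$\lambda':=K/(K+1)>\lambda$, and let $\Pi'$ be an independent Poisson process
with intensity $K\mu$.

On the event $W>u$, select the first $A\in\cC$ that misses $\Pi$ and has
$\mu(A)>u$. By Chebyshev's inequality, $A$ contains at least $Ku-\sqrt{2Ku}$
points of $\Pi'$ with conditional probability at least $1/2$.

Next condition on the superposition of $\Pi$ and $\Pi'$, and let $N$ be its
number of points, counted with multiplicity. Each point belongs to $\Pi$
independently with probability $1/(K+1)$. A fixed subset with at least
$Ku-\sqrt{2Ku}$ points thus misses $\Pi$ with probability at most
$e^{-\lambda'u+\sqrt u}$. A union bound over the subsets picked out by $\cC$
gives
\[
  \P(W>u)\le2\,\E[(1+N)^v]\,e^{-\lambda'u+\sqrt u}.
\]
The variable $N$ is Poisson with mean at most $(K+1)b$, so
$\E[(1+N)^v]\le C_{v,K}(1+b)^v$. Integrating the tail against
$\lambda e^{\lambda u}\,du$ proves the lemma.
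\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
Let $U=mW_m/2$ and $v=m\sigma^2/4+2\E U$. Bousquet's inequality, applied to the
centered functions $g/2\le1$, states that
$\log\E e^{\lambda(U-\E U)}\le v(e^\lambda-\lambda-1)$ for all $\lambda\ge0$
\citep[see][Theorem~12.5]{BoucheronLuMa13}.

Each $P_ng$ is a reverse martingale for the exchangeable filtration, so
$\exp(\lambda mW_n/2)$ is a nonnegative reverse submartingale; this is the
device of \citet{ManoleRa23}. By Doob's maximal inequality, the Chernoff bound
for $U$ also holds for $\sup_{n\ge m}mW_n/2$. Optimizing over $\lambda$ bounds
the probability of exceeding $\E U+w$ by $\exp(-w^2/(2v+2w/3))$. Taking
$w=mu/2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sudakov}]
We may assume $N\ge2$. Let $\xi\in\{-1,1\}^n$ be a vector of independent random
signs. Sudakov minoration for Bernoulli
processes~\citep[Section~6.4]{Talagrand21} states that if
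$u_1,\ldots,u_N\in[-1,1]^n$ are at pairwise Euclidean distance at least
$\Delta$, then
\begin{equation}\label{eq:bernoulli}
  \E\max_{i\le N}\langle\xi,u_i\rangle
  \ge c_0\min\big\{\Delta\sqrt{\log N},\,\Delta^2\big\}
\end{equation}
for a universal constant $c_0>0$.

Let $Z'_1,\ldots,Z'_n$ be an independent copy of the sample, with empirical
distribution $P'_n$, and set $u_i=(f_i(Z_l)-f_i(Z'_l))_{l\le n}$. Exchanging
$Z_l$ with $Z_l'$ for any set of indices preserves the joint law. Hence
\[
  2\,\E\max_i\langle\xi,u_i\rangle
  =\E\max_{i,i'}\langle\xi,u_i-u_{i'}\rangle
  =n\,\E\max_{i,i'}(P_n-P'_n)(f_i-f_{i'})\le2nR_n .
\]
For $i\ne i'$, the quantity $\|u_i-u_{i'}\|_2^2$ is a sum of $n$ independent
variables in $[0,4]$, each with mean $2\,\sd(f_i-f_{i'})^2>2s^2$. By the
multiplicative Chernoff bound, it falls below $ns^2$ with probability at most
$e^{-ns^2/16}\le N^{-2}$. So with probability at least $1/2$, all pairs are at
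distance at least $\Delta=s\sqrt n$.

On this event we apply~\eqref{eq:bernoulli}, where the minimum is the first
term because $ns^2\ge\log N$. Off the event, the conditional expectation of the
maximum is nonnegative. We conclude that
$nR_n\ge\frac{c_0}{2}s\sqrt{n\log N}$, which is the lemma with $c_1=c_0^2/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aden-Ali et~al.(2024)]{AdenAliHoLaZh24}
I.~Aden-Ali, M.~M. H{\o}gsgaard, K.~G. Larsen, and N.~Zhivotovskiy.
Majority-of-three: The simplest optimal learner?
In \emph{Conference on Learning Theory}, 2024.

\bibitem[Alon et~al.(2022)]{AlonBuLiMaMo22}
N.~Alon, M.~Bun, R.~Livni, M.~Malliaris, and S.~Moran.
Private and online learnability are equivalent.
\emph{Journal of the ACM}, 69(4), 2022.

\bibitem[Angluin(1988)]{Angluin88}
D.~Angluin. Queries and concept learning.
\emph{Machine Learning}, 2(4):319--342, 1988.

\bibitem[Anthony and Bartlett(1999)]{AnthonyBa99}
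M.~Anthony and P.~L. Bartlett.
\emph{Neural Network Learning: Theoretical Foundations}.
Cambridge University Press, 1999.

\bibitem[Boucheron et~al.(2013)]{BoucheronLuMa13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[Bousquet et~al.(2021)]{BousquetHaMoHaYe21}
O.~Bousquet, S.~Hanneke, S.~Moran, R.~van Handel, and A.~Yehudayoff.
A theory of universal learning.
In \emph{Symposium on Theory of Computing}, 2021.

\bibitem[Chugg et~al.(2023)]{ChuggWaRa23}
B.~Chugg, H.~Wang, and A.~Ramdas.
A unified recipe for deriving (time-uniform) PAC-Bayes bounds.
\emph{Journal of Machine Learning Research}, 24, 2023.

\bibitem[Darling and Robbins(1967)]{DarlingRo67}
D.~A. Darling and H.~Robbins.
Confidence sequences for mean, variance, and median.
\emph{Proceedings of the National Academy of Sciences}, 58(1):66--68, 1967.

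\bibitem[Duchi and Haque(2024)]{DuchiHa24}
J.~Duchi and S.~Haque.
An information-theoretic lower bound in time-uniform estimation.
In \emph{Conference on Learning Theory}, 2024.

\bibitem[Ehrenfeucht et~al.(1989)]{EhrenfeuchtHaKeVa89}
A.~Ehrenfeucht, D.~Haussler, M.~Kearns, and L.~Valiant.
A general lower bound on the number of examples needed for learning.
\emph{Information and Computation}, 82(3):247--261, 1989.

\bibitem[Farrell(1964)]{Farrell64}
R.~H. Farrell.
Asymptotic behavior of expected sample size in certain one sided tests.
\emph{Annals of Mathematical Statistics}, 35(1):36--72, 1964.

\bibitem[Hanneke(2016)]{Hanneke16}
S.~Hanneke. The optimal sample complexity of PAC learning.
\emph{Journal of Machine Learning Research}, 17(38):1--15, 2016.

\bibitem[Hanneke and Xu(2025)]{HannekeXu25}
S.~Hanneke and M.~Xu. Universal rates of ERM for agnostic learning.
In \emph{Conference on Learning Theory}, 2025.

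\bibitem[Howard et~al.(2021)]{HowardRaMcSe21}
S.~R. Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon.
Time-uniform, nonparametric, nonasymptotic confidence sequences.
\emph{Annals of Statistics}, 49(2):1055--1080, 2021.

\bibitem[Kirichenko and Gr\"unwald(2021)]{KirichenkoGr21}
A.~Kirichenko and P.~Gr\"unwald.
Minimax rates without the fixed sample size assumption.
\emph{arXiv:2006.11170}, 2021.

\bibitem[Koltchinskii(2006)]{Koltchinskii06}
V.~Koltchinskii.
Local Rademacher complexities and oracle inequalities in risk minimization.
\emph{Annals of Statistics}, 34(6):2593--2656, 2006.

\bibitem[Littlestone(1988)]{Littlestone88}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: A new linear-threshold
algorithm. \emph{Machine Learning}, 2(4):285--318, 1988.

\bibitem[Manole and Ramdas(2023)]{ManoleRa23}
T.~Manole and A.~Ramdas.
Martingale methods for sequential estimation of convex functionals and
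divergences. \emph{IEEE Transactions on Information Theory}, 69(7), 2023.

\bibitem[Schapire(1990)]{Schapire90}
R.~E. Schapire. The strength of weak learnability.
\emph{Machine Learning}, 5(2):197--227, 1990.

\bibitem[Shawe-Taylor et~al.(1993)]{ShaweTaylorAnBi93}
J.~Shawe-Taylor, M.~Anthony, and N.~L. Biggs.
Bounding sample size with the Vapnik--Chervonenkis dimension.
\emph{Discrete Applied Mathematics}, 42(1):65--73, 1993.

\bibitem[Simon(2015)]{Simon15}
H.~U. Simon. An almost optimal PAC algorithm.
In \emph{Conference on Learning Theory}, 2015.

\bibitem[Talagrand(2021)]{Talagrand21}
M.~Talagrand.
\emph{Upper and Lower Bounds for Stochastic Processes}, second edition.
Springer, 2021.

\bibitem[Wainwright(2019)]{Wainwright19}
M.~J. Wainwright.
\emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}.
Cambridge University Press, 2019.

\end{thebibliography}

\end{document}
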